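\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\QED}{\hfill\mbox{\rule{1.5ex}{1.5ex}}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\tX}{\tilde{X}}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}
\newcommand{\dle}{\mathrel{\dot{\le}}}
\newcommand{\dge}{\mathrel{\dot{\ge}}}
\newcommand{\step}[1]{\medskip\noindent{\bf #1}\par\nopagebreak\smallskip}

\title{A Shorter Stay in the Dark - Blind Interference Alignment with Quasi-Polynomial Coherence Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how long the channel must stay constant for blind interference alignment to reach the optimal $\frac{MK}{M+K-1}$ degrees of freedom of the $K$ user $M\times1$ broadcast channel with reconfigurable receive antennas. The scheme of Wang, Gou and Jafar needs $(M-1)^{K-1}(M+K-1)$ time slots. For every fixed $M$ we show that $\exp\big((\log K)^{6+o(1)}\big)$ slots suffice, with no loss of degrees of freedom and no additional antenna modes. For $M\ge3$ we show that no scheme built from alignment blocks can be optimal with a number of slots polynomial in $K$. We also prove a lower bound on the coherence time for arbitrary codes. It is exact for $M=2$, and asymptotically exact on the logarithmic scale when $K=o(M)$.
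\end{abstract}

\section{Introduction}

Channel knowledge at the transmitter is expensive, and most interference alignment schemes depend on it. Blind interference alignment, introduced by Jafar \cite{Jafar}, is an exception. It needs to know when the channels change, but not the values they take. Wang, Gou and Jafar \cite{WGJ} showed that the receivers can produce the required changes themselves, by switching reconfigurable antennas in patterns fixed in advance. In the MISO broadcast channel (BC) with $M$ transmit antennas, $K$ users and $M$ modes per user, their scheme achieves $\frac{MK}{M+K-1}$ degrees of freedom (DoF) with no channel state information at the transmitter (CSIT).

The number of DoF in this theorem cannot be raised. Yang, Jeon and Kim \cite{YJK} proved that it is optimal among linear schemes, even with more modes. Its optimality among all schemes under i.i.d.\ block fading is contained in the work of Lu and Jafar \cite[Theorem 1]{LJ}. What can be improved is the hypothesis of the theorem. The channel of every mode must stay constant over a supersymbol of
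\begin{equation}\label{eq:T0}
T_0=(M-1)^{K-1}(M+K-1)
\end{equation}
time slots, which is exponential in $K$ as soon as $M\ge3$.

The need for long coherence intervals is a recognized weakness of blind interference alignment \cite{LJ}. Yang, Shin and Lee \cite{YSL} shorten the supersymbol in interference networks by arranging the users in groups. Cha, Jeon and Kim \cite{CJK} treat the MISO BC with a limited symbol extension by giving different numbers of symbols to different users. These works trade DoF for length. To our knowledge, no subexponential supersymbol has been shown to achieve the full $\frac{MK}{M+K-1}$ DoF for any $M\ge3$. This leads to the question of this paper -- \emph{how much coherence time do the optimal DoF really require?}

The exponential in \eqref{eq:T0} has a simple source. The first part of the supersymbol of \cite{WGJ} runs through all combinations of $M-1$ modes for the $K$ users, so the users switch independently of each other. We replace independence by a weaker condition, which comes from Hall's matching theorem. We then meet this condition with modes that are generated from a short common seed. Our findings are as follows.

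\begin{enumerate}
\item For fixed $M$, exactly $\frac{MK}{M+K-1}$ DoF are achievable with coherence time $\exp\big((\log K)^{6+o(1)}\big)$ (Theorem \ref{thm:ach}).
\item The new scheme keeps the other properties of \cite{WGJ}. It is linear, it uses $M$ modes, the transmit antennas do not cooperate, and the receivers cancel interference without knowing their channels.
\item For fixed $M\ge3$, every optimal scheme built from alignment blocks, a class containing both the scheme of \cite{WGJ} and ours, has length at least $K^{\Omega(\log\log K/\log\log\log K)}$ (Theorem \ref{thm:super}).
\item Every optimal scheme, linear or not, needs coherence time at least $\big(1+\frac{K}{M-1}\big)^{\gamma}$, where $\gamma\ge(M-1)\log M$ (Theorem \ref{thm:general}).
\end{enumerate}

Two ingredients of the construction come from other areas. Deriving many coordinates from one seed through sets with small intersections is the idea of Nisan and Wigderson \cite{NW}. Our use of sums over such sets is close to the constructions of Ruzsa--Szemer\'edi graphs in \cite{FLN,GKK}. The map that turns such a sum into an antenna mode is a quantitative version of the lakes of Wada \cite{Yoneyama}, several connected regions that share one boundary.

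\section{System Model}\label{sec:model}

Let $M,K\ge2$, and write $\cM=\{1,\ldots,M\}$ and $r=M-1$. Logarithms are natural. The transmitter has $M$ antennas, and each of the $K$ receivers has one antenna with $M$ preset modes. In time slot $t$, user $k$ selects mode $m^{[k]}(t)\in\cM$ and receives
\begin{equation}
y^{[k]}(t)=\mathbf h^{[k]}(m^{[k]}(t))\,\mathbf x(t)+z^{[k]}(t).
\end{equation}
Here $\mathbf h^{[k]}(m)\in\mathbb C^{1\times M}$, the noise is i.i.d.\ $\mathcal{CN}(0,1)$, and the input has average power at most $P$. The switching patterns are fixed in advance and known to all. The input is a function of $K$ independent uniform messages $W_1,\ldots,W_K$, and does not depend on the channels. Receiver $k$ knows its channels and wants $W_k$. The DoF are the pre-log of the sum capacity as $P\to\infty$.

The channel vectors are constant over \emph{coherence intervals} of $T$ slots. They are i.i.d.\ across users, modes and intervals. We assume that a matrix $\mathbf H$ formed by $M$ independent channel vectors is almost surely invertible, with
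\begin{equation}\label{eq:moment}
\mathbb E\log(1+\|\mathbf H\|+\|\mathbf H^{-1}\|)<\infty ,
\end{equation}
as is the case for Rayleigh fading. Our achievable scheme uses only the invertibility. Codes may span many intervals, and the patterns may differ between intervals. We denote by $T^*(M,K)$ the least $T$ for which $\frac{MK}{M+K-1}$ DoF are achievable.

\section{Blind Interference Alignment with Quasi-Polynomial Supersymbols}

Our main result is the following.

\begin{theorem}\label{thm:ach}
For every integer $N\ge3$ there is a constant $C_N$ such that, for all $M,K\ge2$, the $K$ user $M\times1$ MISO BC achieves $\frac{MK}{M+K-1}$ DoF with an alignment block scheme whose supersymbol length $T$ satisfies
\begin{equation}
\log T\le C_N\,M^{8N-2}(\log K)^{6+\frac4{N-2}}.
\end{equation}
In particular, $T^*(M,K)\le\exp\big((\log K)^{6+o(1)}\big)$ for fixed $M$.
\end{theorem}

We first define alignment block schemes and reduce their design to an inequality between probability distributions. We then build a mode map for one user, and finally combine $K$ copies of it.

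\subsection{The Key to Short Supersymbols - Matching Blocks to Time Slots}\label{sec:key}

The \emph{mode vector} of slot $t$ is the point $(m^{[1]}(t),\ldots,m^{[K]}(t))\in\cM^K$. We say that the slot is \emph{at} this point. A \emph{$k$-line} is a set of $M$ points of $\cM^K$ that differ only in coordinate $k$. The $k$-line through $p$ is denoted by $\ell_k(p)$.

\begin{definition}
An alignment block of user $k$, or $k$-block, is a nonzero vector $\mathbf v\in\mathbb C^T$ supported on slots whose mode vectors lie on one $k$-line. In an alignment block scheme, each block $\mathbf v$ carries a vector $\mathbf u_{\mathbf v}\in\mathbb C^M$ of symbols for its user, the input is $\mathbf x(t)=\sum_{\mathbf v}v(t)\mathbf u_{\mathbf v}$, and each user can almost surely recover its symbols from its noiseless output.
\end{definition}

In other words, the undesired users do not switch during a block. For example, the scheme of \cite{WGJ} has one slot at each point of $\{1,\ldots,M-1\}^K$. Each line meeting this set receives one more slot at its remaining point, and carries one block with entries $0$ and $1$.

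Let $\mathbf E_k$ be the matrix with the following columns. Each block $\mathbf v$ of another user gives the column $\mathbf v$. Each $k$-block gives $M$ columns, namely its restrictions to the slots where user $k$ is in mode $1,\ldots,M$. The noiseless output of receiver $k$ is a combination of these columns, with coefficients of the form $\mathbf h^{[k]}(m)\mathbf u_{\mathbf v}$.

All users can decode if and only if every $\mathbf E_k$ has full column rank. Indeed, full rank gives receiver $k$ the values $\mathbf h^{[k]}(m)\mathbf u_{\mathbf v}$, $m\in\cM$, for each of its blocks, and these determine $\mathbf u_{\mathbf v}$. Conversely, every coefficient vector arises from some choice of symbols. So a null vector of $\mathbf E_k$ that involves a $k$-block prevents user $k$ from decoding. Any other null vector is a linear dependence among blocks, and then some nonzero symbols produce the zero input.

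If user $k$ has $L_k$ blocks, counting columns gives $ML_k+\sum_{j\ne k}L_j\le T$. Summing over $k$ shows that the scheme achieves $\frac{MK}{M+K-1}$ DoF exactly when all the $\mathbf E_k$ are square.

For $A\subseteq\cM^K$, let $\partial_jA$ be the set of $j$-lines that meet both $A$ and its complement.

\begin{lemma}\label{lem:hall}
Let $\pi$ be a distribution on $\cM$ with $\pi_x\le\frac1M+\frac1{2M^2}$ for all $x$. Let $\nu$ be a distribution on $\cM^K$, let $\lambda_k$ be a distribution on $k$-lines, and put $\nu_k(p)=\lambda_k(\ell_k(p))\pi_{p_k}$. Suppose that
\begin{equation}\label{eq:hall}
\nu_k(A)-\nu(A)\le\frac1{2M^2}\sum_{j\ne k}\lambda_j(\partial_jA)\qquad\text{for all $k$ and all }A\subseteq\cM^K .
\end{equation}
If $L$ is a positive integer such that $L\nu$, $L\lambda_k$ and $L\nu_k$ are integer valued for all $k$, then an alignment block scheme of length $(M+K-1)L$ achieves $\frac{MK}{M+K-1}$ DoF.
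\end{lemma}

\noindent{\it Proof:} The numbers $1-r\pi_x$ sum to $1$, and each is at least $\frac1{2M}$. At each point $p$ place
\[
w(p)=L\Big[r\nu(p)+\sum_j\lambda_j(\ell_j(p))(1-r\pi_{p_j})\Big]
\]
slots, for a total of $(r+K)L$. On each $j$-line $\ell$ place $L\lambda_j(\ell)$ blocks of user $j$. Regard their entries on the slots of $\ell$ as independent variables. Every $\mathbf E_k$ is square, and it suffices to show that each $\det\mathbf E_k$ is a nonzero polynomial. One choice of entries then makes all $K$ determinants nonzero.

Fix $k$. For each $k$-block, reserve one slot at every point of its line. The number of slots left in a set $A$ is
\[
L\Big[r(\nu(A)-\nu_k(A))+\sum_{j\ne k}\sum_{p\in A}\lambda_j(\ell_j(p))(1-r\pi_{p_j})\Big]
\ \ge\ L\sum_{j\ne k}\lambda_j\{\ell:\ell\subseteq A\}.
\]
The inequality follows from \eqref{eq:hall}, because a line of $\partial_jA$ contributes at least $\frac1{2M}$ of its weight. Taking $A=\{p\}$ shows that the reservation is possible. For general $A$, the inequality is Hall's condition. So the blocks of the other users can be matched to distinct unreserved slots on their lines. Set each block equal to $1$ on its reserved or matched slots, and $0$ elsewhere. Then $\mathbf E_k$ is a permutation matrix. \QED

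\medskip
Uniform distributions make the left side of \eqref{eq:hall} vanish, but they require an exponential $L$. Our goal is to use the room on the right side to make $L$ small.

\subsection{A Mode Map for a Single User}

If $K<M$, then $\log T_0\le M\log M$ and Theorem \ref{thm:ach} follows from \cite{WGJ}. So let $K\ge M$. For the rest of this section, $f\lesssim g$ means $f\le Cg$ with $C$ depending only on $N$. Put
\[
B=\big\lceil C_0M^2(\log K)^{1/(N-2)}\big\rceil ,
\]
where $C_0$ is a sufficiently large constant depending only on $N$.

The mode of a user will be drawn according to its position in an $N$-dimensional discrete torus. Two positions are adjacent, $\omega\sim\omega'$, if they differ by $\pm1$ in one coordinate. We write $\av{\phi}{U}$ for the mean of a function $\phi$ over a set $U$.

\begin{lemma}\label{lem:map}
There are an $N$-dimensional torus $\Omega$, a nonempty set $\cS\subset\Omega$, and distributions $\chi(\omega)=(\chi_x(\omega))_{x\in\cM}$, $\omega\in\Omega$, with the following properties.
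\begin{enumerate}
\item[(i)] $\log|\Omega|\lesssim\log K$ and $|\cS|\le|\Omega|/K^2$. Outside $\cS$, $\chi(\omega)$ is a point mass. Every $\chi_x(\omega)$ is a multiple of $\frac1{2KM}$.
\item[(ii)] If $\omega\sim\omega'$, the total variation distance between $\chi(\omega)$ and $\chi(\omega')$ is at most $\frac1{2K}$.
\item[(iii)] The means $\pi_x=\av{\chi_x}{\Omega}$ satisfy $|\pi_x-\frac1M|\le\frac1{2M^2}$.
\item[(iv)] For every $x\in\cM$ and $\phi:\Omega\to\mathbb R$,
\[
\Big|\av{\phi}{\cS}-\frac{\av{\chi_x\phi}{\Omega}}{\pi_x}\Big|\lesssim M^2B^{2N-2}\frac{K}{|\cS|}\,V_x(\phi),
\]
where $V_x(\phi)=\sum_{\omega\sim\omega'}\min\{\chi_x(\omega),\chi_x(\omega')\}\,|\phi(\omega)-\phi(\omega')|$, summed over edges.
\end{enumerate}
\end{lemma}

The mode can change only in the thin set $\cS$. Property (iv) says that, for \emph{every} $x$, mass placed on $\cS$ can be spread over the region of mode $x$ while that mode is held. So all $M$ regions must reach every part of $\cS$. We arrange this by running thin wires of all modes near the boundaries, at every scale.

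\medskip\noindent{\it Proof:} The proof has three steps.

\step{Step 1: Lay the Wires}
Let $n$ be the least integer with $B^{n-1}\ge K^2$, so that $2\le n\le2+2\log K$. Put $s=2K$, $s_i=sB^{n-i}$, $Q=s_0$, and $\Omega=\mathbb Z_{MQ}\times\mathbb Z_Q^{N-1}$. Then $\log|\Omega|\lesssim\log K$. For $0\le i\le n$, the grid cubes of side $s_i$ are the \emph{cubes of level $i$}. Two cubes of the same level are adjacent if they share a face. A cube of level $i<n$ has $B^N$ children, which we index by $\{1,\ldots,B\}^N$. Among these children we distinguish the following.
\begin{itemize}
\item The \emph{frame} consists of those with at least $N-1$ coordinates in $\{2,\ldots,2M+2\}$.
\item For $x\in\cM$, \emph{wire $x$} consists of those with at least $N-1$ coordinates equal to $2x+1$. Its \emph{hub} has all coordinates equal to $2x+1$. It has one \emph{end} on each face of the parent.
\end{itemize}
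As $N\ge3$, different wires are disjoint and not adjacent. Within the parent, all neighbors of a wire child lie in the frame.

Each cube gets a label in $\cM$ and is declared \emph{open} or \emph{closed}. A \emph{wall} is a face between two cubes of the same level with different labels. The $M$ cubes of level $0$ are open and have labels $1,\ldots,M$. The children of a closed cube are closed and inherit its label. The children of an open cube $c$ are treated as follows.
\begin{itemize}
\item A child on wire $x$ is closed with label $x$, unless it is an end facing a closed neighbor of $c$ whose label is not $x$.
\item Every other child inherits the label of $c$. It is open if it lies in the frame or has a face on a wall of $c$. Otherwise it is closed.
\end{itemize}
We need three properties of this construction.

\smallskip
{\it (a) Adjacent closed cubes have the same label.} We use induction on the level. Within one open parent, a closed child on wire $x$ has no closed neighbor off that wire, and all closed children off the wires have the same label. Across a face, a closed end of wire $x$ always meets a closed cube of label $x$. In every other case both labels are inherited. If they differ, the face is a wall, so one of the parents is open by induction. Its child is then open too.

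\smallskip
{\it (b) An open cube has at most $(4N+3)B^{(N-1)j}$ open descendants $j$ levels below it.} Let $O_j$ be this number, and let $F_j$ be the number of walls that are faces of descendants at that level. Then $O_0=1$ and $F_0\le2N$. As seen in (a), a wall either lies in a wall of the previous level, or is a face of a wire child inside an open parent. Therefore
\[
F_{j+1}\le B^{N-1}F_j+2N^2MB\,O_j,\qquad O_{j+1}\le2B^{N-1}F_j+N(2M+1)^{N-1}B\,O_j .
\]
For large $C_0$, the number $B^{N-2}$ exceeds both $2N^2(4N+3)Mn$ and $N(4N+3)(2M+1)^{N-1}$. Induction then gives $F_j\le(2N+j/n)B^{(N-1)j}$ together with the claim.

\smallskip
{\it (c) For each $x$, the children of an open cube $c$ that are open, or closed with label $x$, form a connected set.} The frame children off the wires are open, and we first show that they are connected. Lowering an odd coordinate in $\{3,\ldots,2M+1\}$ by one keeps such a child in the frame and off the wires. So we can reach a child with $N-1$ even coordinates in $\{2,\ldots,2M+2\}$. Now move the remaining coordinate to $2$, and then each of the others in turn. At least two coordinates are even throughout, so no wire is met.

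Every wire child other than the hub is adjacent to this connected set, and the hub is adjacent to closed children of its wire. From an open child outside the frame, walk along its wall until the frame is met. If $c$ has label $x$, we may also walk to the frame from any child outside it. In both cases the first frame child met is off the wires, because it has a neighbor outside the frame. This proves (c).

\step{Step 2: Soften the Boundary}
Let $y(\omega)$ be the label of the level $n$ cube containing $\omega$. Let $\delta(\omega)$ be the $\ell_\infty$ distance from $\omega$ to the union of the open cubes of level $n$. This union is nonempty, since every open cube of level less than $n$ has open children. Define
\[
\beta(\omega)=\max\Big\{0,\,1-\frac{\delta(\omega)}s\Big\},\qquad
\chi_x(\omega)=(1-\beta(\omega))\mathbf 1[y(\omega)=x]+\frac{\beta(\omega)}M,\qquad \cS=\{\beta>0\}.
\]
Along an edge, $\beta$ changes by at most $1/s$. If $y$ changes too, then $\beta=1$ at one endpoint, by (a). This gives (ii). By (b),
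\begin{equation}\label{eq:S}
|\cS|\le3^N(4N+3)MsQ^{N-1}=3^N(4N+3)B^{-n}|\Omega| ,
\end{equation}
which gives (i) for large $C_0$. Also by (b), the wires of all levels cover at most a fraction $2N(4N+3)MB^{1-N}$ of $\Omega$. Outside the wires and $\cS$, $\chi$ is the point mass at the level $0$ label. For large $C_0$ each of the two exceptional sets has density at most $\frac1{4M^2}$, and (iii) follows.

\step{Step 3: Compare the Averages}
Fix $x$ and $\phi$. Let $V(U)$ be the sum of $|\phi(\omega)-\phi(\omega')|$ over the edges within $U$. We use two standard estimates.
\begin{enumerate}
\item[(E1)] If $U$ is a connected union of grid cubes of side $q$, the means of $\phi$ on any two of them differ by at most $2q^{1-N}V(U)$.
\item[(E2)] If $f$ is a layer of a cube $c$, obtained by fixing one coordinate, then $\sum_f|\phi-\av{\phi}{c}|\le V(c)$.
\end{enumerate}
For (E1), join the corresponding points of two adjacent cubes by $q^N$ straight paths. Each edge is used at most $q$ times. Then sum along a simple path of cubes. For (E2), join each point of $f$ to each point of $c$ by changing first the fixed coordinate and then the others in order. Each edge is used at most $|c|$ times.

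Let $c$ be an open cube of level $n$, and let $c_u$ be the cube of points within $\ell_\infty$ distance $u$ of $c$. The shell $c_u\setminus c_{u-1}$ is covered by $2N$ layers. By (E2), the sum of $|\phi-\av{\phi}{c_u}|$ over this shell is at most $2NV(c_u)$. It follows that $|\av{\phi}{c_u}-\av{\phi}{c_{u-1}}|\le2Ns^{-N}V(c_u)$. Also $\sum_c|\phi-\av{\phi}{c}|\le sV(c_0)$. Together these give
\[
\sum_{c_{s-1}}|\phi-\av{\phi}{c}|\lesssim\sum_{u=0}^{s-1}V(c_u).
\]
An edge $\omega\omega'$ lies in at most $s\min\{\beta(\omega),\beta(\omega')\}$ of the cubes $c_0,\ldots,c_{s-1}$, and it lies in $c_{s-1}$ for at most $3^N$ choices of $c$. Since $\beta\le M\chi_x$,
\begin{equation}\label{eq:collar}
\frac1s\sum_{c\text{ open, level }n}\ \sum_{c_{s-1}}|\phi-\av{\phi}{c}|\lesssim MV_x(\phi).
\end{equation}

Next we pass through the levels. Call a cube a \emph{leaf} if it is open of level $n$, or if it is a closed child with label $x$ of an open cube. Give an open leaf the weight $s^{N-1}$, and a closed leaf $c$ the weight $|c|/Q$. By (b), the leaves inside an open cube of level $i$ have total weight $\lesssim s_i^{N-1}$. For a leaf, let $a(c)=\av{\phi}{c}$. For an open cube of level less than $n$, let $a(c)$ be the mean of $\phi$ on the hub of its wire $x$.

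For an open cube $c$ of level $i<n$, let $U(c)$ be the union of the leaves among its children and of the closed parts of wire $x$ in its other open children. The wires $x$ of two adjacent open children join, and wire $x$ of an open child reaches every adjacent closed child with label $x$. So by (c), $U(c)$ is a connected union of cubes of level $\min\{i+2,n\}$. By (E1), each child $c'$ that is open or a leaf satisfies
\[
|a(c')-a(c)|\le2(B^2/s_i)^{N-1}V(U(c)).
\]
On $U(c)$ we have $\chi_x\ge1/M$. A point lies in at most two of the sets $U(c)$, because the smallest open cube containing it must be $c$ or a child of $c$. Hence $\sum_cV(U(c))\le2MV_x(\phi)$.

The wires $x$ of the level $0$ cubes also join. If $a$ denotes $a(c)$ for the first of these cubes, the values for the others are therefore within $2(B/Q)^{N-1}MV_x(\phi)$ of $a$. Telescoping from each leaf through its ancestors, and using $M\le B$, we get
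\begin{equation}\label{eq:chain}
\sum_{\text{leaves }c}\mathrm{weight}(c)\,|a(c)-a|\lesssim MB^{2N-2}V_x(\phi).
\end{equation}

The cubes $c_{s-1}$ cover $\cS$, and each has at most $(3s)^N$ points. Outside $\cS$, $\chi_x$ is the indicator of the disjoint union of the closed leaves. Thus \eqref{eq:collar} and \eqref{eq:chain} imply
\[
\frac1s\sum_{\cS}|\phi-a|+\frac1Q\Big|\sum_\Omega\chi_x(\phi-a)\Big|\lesssim MB^{2N-2}V_x(\phi).
\]
Finally, $\sum_\Omega\chi_x\ge Q^N/2$ by (iii), and $Q^{1-N}\lesssim Ms/|\cS|$ by \eqref{eq:S}. So both means in (iv) are within the stated bound of $a$. \QED

\subsection{$K$ User $M\times1$ MISO Broadcast Channel}

We now prove Theorem \ref{thm:ach}. Let $\epsilon=\epsilon_0M^{-3}B^{2-2N}$, where $\epsilon_0>0$ is a sufficiently small constant depending only on $N$.

\step{Step 1: Design the Switching Patterns}
There are sets $I_1,\ldots,I_K\subseteq\{1,\ldots,D\}$ of a common size $R$ such that
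\begin{equation}\label{eq:design}
|I_j\cap I_k|\le\epsilon R\quad(j\ne k),\qquad D\lesssim\epsilon^{-2}\log K .
\end{equation}
To see this, let $q=\lceil2/\epsilon\rceil$, $R=\lceil6q\log K\rceil$ and $D=qR$. Take the graphs of $K$ independent random functions from $\{1,\ldots,R\}$ to $\{1,\ldots,q\}$. By the Chernoff bound, two of them agree in more than $2R/q$ places with probability at most $e^{-R/(3q)}\le K^{-2}$, and a union bound applies.

For a \emph{seed} $g\in\Omega^D$, define the position of user $k$ by
\[
\omega_k(g)=o_k+\sum_{i\in I_k}g_i\in\Omega .
\]
We choose the offsets $o_k$ so that few users are ever in $\cS$ together. Let $b$ be the least integer with $K^b>|\Omega|^D$, so that $b\lesssim D$. For independent uniform offsets and a fixed $g$, at least $b$ positions fall in $\cS$ with probability at most $\binom KbK^{-2b}\le K^{-b}$. Hence we can fix offsets such that, for every $g$, fewer than $b$ positions lie in $\cS$.

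Let $P_g$ be the product distribution on $\cM^K$ with factors $\chi(\omega_1(g)),\ldots,\chi(\omega_K(g))$. Draw $g$ uniformly, and then draw $p$ from $P_g$. Each $\omega_k(g)$ is uniform on $\Omega$. Let $\nu$ be the distribution of $p$, and let $\lambda_k$ be the distribution of $\ell_k(p)$ conditioned on $\omega_k(g)\in\cS$. Take $\pi$ from Lemma \ref{lem:map}.

\step{Step 2: Verify the Matching Condition}
Fix $k$ and $A$. Let $P_{g,x}$ be $P_g$ with its $k$th factor replaced by the point mass at $x$. For $j\ne k$, set
\[
\Phi_x(g)=P_{g,x}(A),\qquad \Psi_{j,x}(g)=\mathbf 1[\omega_j(g)\in\cS]\;P_{g,x}\{p:\ell_j(p)\in\partial_jA\}.
\]
Let $\phi_x(\omega)$ and $\psi_{j,x}(\omega)$ be their conditional expectations given $\omega_k(g)=\omega$. From the definitions,
\begin{align}
\nu_k(A)-\nu(A)&=\sum_x\big(\pi_x\av{\phi_x}{\cS}-\av{\chi_x\phi_x}{\Omega}\big),\label{eq:id1}\\
\sum_x\sum_{\omega}\chi_x(\omega)\psi_{j,x}(\omega)&=|\cS|\,\lambda_j(\partial_jA).\label{eq:id2}
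\end{align}

Suppose that $g'$ is obtained from $g$ by moving one entry $g_i$ to an adjacent position. We claim that
\begin{equation}\label{eq:move}
|\Phi_x(g)-\Phi_x(g')|\le\frac1K\sum_{j\ne k:\ i\in I_j}\big(\Psi_{j,x}(g)+\Psi_{j,x}(g')\big).
\end{equation}
Only the factors $j$ in this sum can differ between $P_{g,x}$ and $P_{g',x}$. Call them $\alpha_j$ and $\alpha'_j$, and let $\mu_j$ be their pointwise minimum, normalized to a distribution. By (ii), $\mu_j$ is within total variation distance $\frac1{2K}$ of $\alpha_j$, and $\mu_j\le(1-\frac1{2K})^{-1}\alpha_j$. If $\omega_j(g)\notin\cS$, then $\alpha_j$ is a point mass and $\mu_j=\alpha_j$.

Replace the $\alpha_j$ by the $\mu_j$ one at a time. The replacement of factor $j$ affects the probability of $A$ only through lines in $\partial_jA$. At that moment the product of the other factors is at most $(1-\frac1{2K})^{-K}\le2$ times its original value. So the probability changes by at most $\Psi_{j,x}(g)/K$. Starting from $g'$ leads to the same final product, and \eqref{eq:move} follows.

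Now let $\omega\sim\omega'$. For each $i\in I_k$, adding $\omega'-\omega$ to $g_i$ is a bijection from $\{\omega_k=\omega\}$ to $\{\omega_k=\omega'\}$. Average \eqref{eq:move} over these seeds and over $i\in I_k$. By \eqref{eq:design}, a given $j$ occurs for at most a fraction $\epsilon$ of the indices $i$. Hence
\[
|\phi_x(\omega)-\phi_x(\omega')|\le\frac\epsilon K\sum_{j\ne k}\big(\psi_{j,x}(\omega)+\psi_{j,x}(\omega')\big).
\]
Each position has $2N$ neighbors, so \eqref{eq:id2} gives
\[
\sum_xV_x(\phi_x)\le\frac{2N\epsilon|\cS|}K\sum_{j\ne k}\lambda_j(\partial_jA).
\]
Combining this with \eqref{eq:id1}, property (iv) and $\pi_x\le2/M$, we obtain
\[
|\nu_k(A)-\nu(A)|\lesssim\epsilon MB^{2N-2}\sum_{j\ne k}\lambda_j(\partial_jA).
\]
For small enough $\epsilon_0$, this implies \eqref{eq:hall}.

\step{Step 3: Count the Time Slots}
Fewer than $b$ factors of $P_g$ are not point masses, so its values are multiples of $(2KM)^{-b}$. There are $|\Omega|^{D-1}|\cS|$ seeds with $\omega_k(g)\in\cS$, and each $\pi_x$ is a multiple of $(2KM|\Omega|)^{-1}$. Thus Lemma \ref{lem:hall} applies with $L=|\Omega|^D|\cS|(2KM)^{b+1}$. The resulting length satisfies
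\[
\log T\lesssim D\log K\lesssim M^6B^{4N-4}(\log K)^2\lesssim M^{8N-2}(\log K)^{6+\frac4{N-2}}.
\]
This proves the bound in Theorem \ref{thm:ach}. Its last assertion holds because $N$ is arbitrary. \QED

\medskip
{\it Remark:} Antenna $m$ sends only the $m$th entries of the vectors $\mathbf u_{\mathbf v}$, so the theorem also holds for the $M\times K$ $X$ channel. The matrices $\mathbf E_k$ do not involve the channel, so the receivers remove interference without channel knowledge. The constants are large, and the gain over \eqref{eq:T0} is asymptotic in $K$.

\section{Lower Bounds on the Coherence Time}

We first bound the coherence time for arbitrary codes. We then show that alignment block schemes cannot have polynomial length.

\subsection{Arbitrary Coding Schemes}

\begin{theorem}\label{thm:general}
For all $M,K\ge2$,
\begin{equation}
T^*(M,K)\ge\Big(1+\frac K{M-1}\Big)^{\gamma},\qquad\gamma=\frac{\log M}{\log M-\log(M-1)} .
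\end{equation}
\end{theorem}

Together with \eqref{eq:T0}, this gives $T^*(2,K)=K+1$. Since $\gamma\ge r\log M$, it also gives
\[
\Big(1-\frac K{2r}\Big)K\log M\le\log T^*\le\log T_0\le K\log M .
\]
Thus $\log T^*\sim\log T_0$ when $K=o(M)$, and $T^*\sim T_0$ when $K^2\log M=o(M)$. With few users and many antennas, the supersymbol of \cite{WGJ} is essentially as short as possible.

\medskip\noindent{\it Proof:} Suppose that the DoF are achievable with coherence time $T$. Along a sequence $P\to\infty$, take codes over $n=n(P)$ intervals with error probability $o(1)$ and sum rate at least $(\frac{MK}{M+K-1}-o(1))\log P$. A dot on a relation means that it holds up to $o(n\log P)$. Put $\Lambda=nT\log P$, $u_k=H(W_k)$ and $W=(W_1,\ldots,W_K)$. All information quantities are conditioned on all channel vectors.

We consider families $Y$ of noisy linear observations of the input, all with independent noises. Write
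\[
\Gamma(Y)=I(W;Y),\qquad\Gamma_k(Y)=I(W;Y\mid W_k).
\]
Disjoint families $Y_i$ are \emph{nearly independent given $W_k$} if $\sum_i\Gamma_k(Y_i)\doteq\Gamma_k(\bigcup_iY_i)$. The difference of the two sides is the conditional relative entropy between the joint distribution and the product of the marginals. So near independence is preserved when families are shrunk or merged. The same holds without conditioning.

For a set $A$ of slots, let $\tX_A$ consist of the vectors $\mathbf x(t)$, $t\in A$, each observed in $\mathcal{CN}(0,\mathbf I)$ noise. We omit $A$ when it contains all slots. By \eqref{eq:moment}, observing each slot of $A$ through $M$ independent channel vectors is equivalent to observing $\tX_A$. Indeed, either observation adds at most $\mathbb E\log\det(\mathbf I+(\mathbf H\mathbf H^\dagger)^{\pm1})=O(1)$ information per slot to the other. In particular, Fano's inequality gives $H(W\mid\tX)\doteq0$.

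\step{Step 1: Given One Message, Its Mode Classes Are Nearly Independent}
Fix $k$, and let $R_m$ be the set of slots in which user $k$ is in mode $m$. We call these sets the \emph{classes} of user $k$. As in \cite{LJ}, we introduce statistically equivalent copies of a receiver. In each interval, draw $M^2$ independent channel vectors $\mathbf h_{im}$, and let $Y_{im}$ be the observation of $R_m$ through $\mathbf h_{im}$. A \emph{copy} is a choice of one entry from each column of the array $(Y_{im})$. Jointly with $W$, it is distributed as the output of receiver $k$.

Let $\alpha_k=\Gamma_k(\text{copy})$. Each row is a copy, and the whole array is equivalent to $\tX$. Hence
\[
u_k+\alpha_k\doteq\Gamma(\text{copy})\dle\Lambda,\qquad M\alpha_k\dge\Gamma_k(\tX)\doteq\sum_{j\ne k}u_j .
\]
So $Mu_k+\sum_{j\ne k}u_j\dle M\Lambda$. The sum of these bounds over $k$ is tight by assumption, and therefore all the inequalities above are tight. In particular, the rows are nearly independent given $W_k$.

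The diagonal entries belong to different rows and form a copy, so $\sum_m\Gamma_k(Y_{mm})\doteq\alpha_k$. As $\Gamma_k(Y_{im})$ does not depend on $i$, we get $\sum_{i,m}\Gamma_k(Y_{im})\doteq\Gamma_k(\tX)$. Thus all $M^2$ entries are nearly independent given $W_k$. Merging them by columns shows that
\begin{equation}\label{eq:indep}
\tX_{R_1},\ldots,\tX_{R_M}\text{ are nearly independent given }W_k .
\end{equation}

\step{Step 2: One Class Determines the Message}
Let $G_1,\ldots,G_M$ be observations of all slots through $M$ independent channel vectors, each constant within an interval. Then $\Gamma_k(G_i)\le\sum_m\Gamma_k(Y_{im})\doteq\Gamma_k(\tX)/M$. So the $G_i$ are nearly independent given $W_k$, for every $k$. Using this for $k=2$,
\[
\sum_iI(W_1;G_i)\le\sum_iI(W_1;G_i\mid W_2)\dle I(W_1;G_1,\ldots,G_M\mid W_2)\le u_1 .
\]
Using it for $k=1$, we get $\sum_i\Gamma(G_i)\dle u_1+\Gamma_1(\tX)\doteq\Gamma(\tX)$. Hence the $G_i$ are nearly independent without conditioning.

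Restricting them to $R_m$ gives $\Gamma(\tX_{R_m})\doteq M\Gamma(Y_{mm})$. So $\sum_m\Gamma(\tX_{R_m})\dge M\Gamma(\text{copy})\doteq M\Lambda$, and by \eqref{eq:indep},
\[
\sum_mI(W_k;\tX_{R_m})\dge M\Lambda-\sum_{j\ne k}u_j\doteq Mu_k .
\]
Each term is at most $u_k$, so $H(W_k\mid\tX_{R_m})\doteq0$ for every $m$. The modes of a user can be renamed separately in each interval without changing the performance of the code. Therefore
\begin{equation}\label{eq:decode}
H(W_k\mid\tX_A)\doteq0\quad\text{if, in every interval, $A$ contains some class of user $k$.}
\end{equation}

\step{Step 3: Many Slots Can Be Erased}
Call $A$ \emph{erasable} if $H(W\mid\tX_{A^c})\doteq0$. Subsets of erasable sets are erasable. Suppose that $A$ misses some class of user $k$ in every interval, and that each $A_m=A\cap R_m$ is erasable. Then $A$ is erasable, because
\begin{align*}
H(W\mid\tX_{A^c})&\doteq I(W;\tX_A\mid\tX_{A^c},W_k)\le\sum_mI(W;\tX_{A_m}\mid\tX_{R_m\setminus A},W_k)\\
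&\doteq\sum_mI(W;\tX_{A_m}\mid\tX_{A_m^c},W_k)\doteq0 .
\end{align*}
The first relation uses \eqref{eq:decode}, and the second uses the independence of the noises. In the third, the $m$th term changes by at most $I(\tX_{R_m};\tX_{R_m^c}\mid W_k)$, which is negligible by \eqref{eq:indep}.

For $0\le k\le K$ and $z\in\cM^k$, let $C(z)$ be the set of slots in which users $1,\ldots,k$ have modes $z$. For $k=K$, put $A(z)=C(z)$. This set is erasable by \eqref{eq:decode}, since its complement contains a class of every user. For $k<K$, define $A(z)$ in each interval as the union of the $r$ largest of $A(z,1),\ldots,A(z,M)$ in that interval. By the previous paragraph, every $A(z)$ is erasable. The number of these sets does not depend on $n$ or $P$, so the errors remain negligible.

Let $\theta=\log r/\log M$. We claim that $|A(z)|\ge|C(z)|^\theta$ within each interval where $C(z)$ is nonempty. For $M=2$ this says only that $A(z)$ is nonempty. For $M\ge3$ it follows by induction from the inequality
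\[
(a_1+\cdots+a_r)^{1/\theta}\ge a_1^{1/\theta}+\cdots+a_M^{1/\theta}\qquad(a_1\ge\cdots\ge a_M\ge0).
\]
To verify it, note that $(\sum_{i\le r}a_i)^{1/\theta}-\sum_{i\le r}a_i^{1/\theta}$ is nondecreasing in each variable. It is therefore at least $(r^{1/\theta}-r)a_M^{1/\theta}=a_M^{1/\theta}$.

For $k=0$ we obtain an erasable set with at least $T^\theta$ slots in every interval. The remaining slots carry all the messages, so $\sum_ku_k\dle Mn(T-T^\theta)\log P$. Hence $\frac K{K+r}\le1-T^{\theta-1}$. As $\gamma=1/(1-\theta)$, this is the theorem. \QED

\subsection{Alignment Block Schemes}

\begin{theorem}\label{thm:super}
Fix $M\ge3$. For all sufficiently large $K$, every alignment block scheme achieving $\frac{MK}{M+K-1}$ DoF has length
\begin{equation}
T\ge K^{\log\log K/(9\log\log\log K)} .
\end{equation}
\end{theorem}

The idea is that a short supersymbol has a region in which three users nearly always select the same mode. Such a region is incompatible with the matchings of Section \ref{sec:key}.

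\medskip\noindent{\it Proof:} Let $w(p)$ be the number of slots at $p$. Each $\mathbf E_k$ is square and nonsingular. A nonzero term of its determinant gives a \emph{$k$-assignment} of all the slots: each $k$-block receives one slot at every point of its line, and every other block receives one slot on its line. In particular, all points of these lines are in the support of $w$.

Put $a=\log\log K/(3\log\log\log K)$ and $\eta=10^{-4}$. Let $R$ be the least power of two that is at least $8(a+M)/\eta^3$. For large $K$ we have $R^a\le(\log K)^{1/3}$. Suppose that $T<K^{a/3}$.

\step{Step 1: Select a Region}
Consider Hamming balls $\cB(p,\rho)$ in $\cM^K$, where $w(p)>0$ and $\rho$ is a power of two in $[\sqrt K,K]$. Choose one that minimizes $w(\cB(p,\rho))/\rho^a$. Its radius satisfies $\rho\ge R\sqrt K$. Otherwise the minimum would be at least $(R\sqrt K)^{-a}$, and a ball of radius at least $K/2$ would contain at least $(\sqrt K/(2R))^a\ge K^{a/3}$ slots.

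Let $\tau=\lfloor\eta^2\rho/a\rfloor$, so that $K^{1/3}\le\tau\le K$. By minimality, the weight of the ball around $p$ grows by a factor at most $4^a$ between radii $\rho/4$ and $\rho/2$. This range contains at least $a/(8\eta^2)$ consecutive steps of length $\tau+2$. In one of them the growth is at most $4^{8\eta^2}\le1+\eta$. We obtain concentric balls $\cB^-\subseteq\cB\subseteq\cB^+$, of radii $\rho'$, $\rho'+\tau+1$ and $\rho'+\tau+2\le\rho/2$, such that
\[
w(\cB^+\setminus\cB^-)\le\eta Z,\qquad\text{where }Z=w(\cB^+).
\]

Choose a maximal set of support points in $\cB$ at mutual distances greater than $2\rho/R$, and call them \emph{centers}. The balls of radius $\rho/R$ around them are disjoint and lie in $\cB(p,\rho)$. By minimality, each has at least a fraction $R^{-a}$ of its weight. So there are at most $R^a$ centers. Associate each support point of $\cB$ with a center within distance $2\rho/R$. Call the point \emph{$k$-wrong} if it differs from its center in coordinate $k$.

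\step{Step 2: Turn Assignments into Paths}
A line that meets $\cB$ lies in $\cB^+$, so at most $Z$ blocks have such a line. Some user, say user $K$, owns at most $Z/K$ of them. Let $\sigma(q)$ be the number of $K$-blocks whose line contains $q$. Then $\sigma(\cB)\le MZ/K$. For a block of any other user, call the point it receives in the $K$-assignment its \emph{home}.

Fix $k<K$. For each block of a user $j\notin\{k,K\}$, draw an arc from its home to the point it receives in the $k$-assignment, if the two differ. This arc changes only coordinate $j$. For each $k$-block, put a source at each of the $r$ points of its line other than its home. For each $K$-block, put a sink at each of the $r$ points that it does not receive in the $k$-assignment.

Both assignments use $w(q)$ slots at $q$. So at every point, sources plus incoming arcs equal sinks plus outgoing arcs. Hence there are arc-disjoint paths, possibly of length zero, joining the sources to distinct sinks. We call them \emph{$k$-paths}. Coordinate $k$ is constant along each of them, and at most $\sigma(q)$ of them end at $q$. If a $k$-block has its home in $\cB^-$, its $r$ paths stay in $\cB$ for their first $\tau$ arcs.

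\step{Step 3: Find Three Users That Switch Alike}
Call a block \emph{local} if its home is in $\cB$, and let $l_k$ be the number of local $k$-blocks. Then $\sum_{k<K}l_k=w(\cB)-\sigma(\cB)\ge Z/2$. Define
\[
e_k=\#\{k\text{-blocks with home in }\cB\setminus\cB^-\}+\frac{w(k\text{-wrong points})}\tau+\sigma(k\text{-wrong points}).
\]
A point is $k$-wrong for at most $2\rho/R$ values of $k$. Using $\rho/\tau\le2a/\eta^2$ and $\rho\le K$,
\[
\sum_{k<K}e_k\le\eta Z+\frac{2\rho}R\Big(\frac Z\tau+\frac{MZ}K\Big)\le2\eta Z .
\]
Call user $k$ \emph{good} if $e_k<8\eta l_k$. The sum of $l_k$ over the good users is at least $Z/4$.

A path from a $k$-block with home in $\cB^-$ either uses the arcs of $\tau$ local blocks, or ends in $\cB$. Thus $l_k-e_k\le Z/\tau+MZ/K$, and every good user has $l_k\le2(M+1)Z/\tau$.

Group the good users by their coordinates at the centers and by the value of $\lfloor\log_{1+\eta}l_k\rfloor$. There are at most $M^{R^a}=K^{o(1)}$ possibilities for the coordinates. If no group had three members, summing a geometric series would give $Z/4\le K^{o(1)}Z/\tau$, which is false. So there is a set $J$ of three good users whose coordinates agree at every center, and a number $l>0$, with
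\[
l\le l_k\le(1+\eta)l\quad(k\in J),\qquad e:=\sum_{k\in J}e_k\le25\eta l .
\]

\step{Step 4: Count the Paths}
Let $\Delta$ be the set of points whose three coordinates in $J$ are equal. Every support point of $\cB\setminus\Delta$ is $j$-wrong for some $j\in J$. From now on we count only local blocks of users in $J$.

Call such a block \emph{regular} if each of its $r$ paths reaches $\Delta$ without leaving $\cB$. For each $k\in J$, at most $e$ local $k$-blocks are not regular. Indeed, such a block has its home outside $\cB^-$, or has a path using $\tau$ arcs whose homes are in $\cB\setminus\Delta$, or has a path ending in $\cB\setminus\Delta$. These cases are bounded by the three kinds of terms in $e$. Stop the paths of the regular blocks at their first visit to $\Delta$.

For distinct $j,k\in J$, call a local $k$-block \emph{tied to $j$} if coordinates $j$ and $k$ of its home are equal. Let $b_{kj}$ be the number of these blocks. A regular $k$-block has at least $r-1\ge1$ paths starting at points where coordinates $j$ and $k$ differ. If it is tied to $j$, it has $r\ge2$ of them. Each such path must change coordinate $j$, and different paths do so through different local $j$-blocks. Hence $(l_k-e)+(b_{kj}-e)\le l_j$. The total number of tied blocks is therefore at most
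\[
b:=6(\eta l+2e).
\]

Call a local $k$-block \emph{flat} if the other two coordinates in $J$ are equal on its line. Fix $k\in J$. A line has at most one point in $\Delta$, so every regular $k$-block has a path starting outside $\Delta$. The arc by which this path enters $\Delta$ belongs to a flat block. So there are at least $l-e$ flat blocks.

On the other hand, consider a regular flat $k$-block and one of its paths that starts outside $\Delta$. Take the first arc of this path that changes a coordinate in $J$. At the home from which that arc starts, the two coordinates in $J\setminus\{k\}$ are still equal. So the arc belongs to a tied block. As the $k$-paths are arc-disjoint, there are at most $b$ regular flat $k$-blocks. Hence there are at most $3(b+e)$ flat blocks in all.

Comparing the two counts gives $l\le18\eta l+40e\le1018\eta l<l$, a contradiction. \QED

\medskip
{\it Remark:} Outside the class of alignment block schemes, a small loss of DoF allows a very short supersymbol. One can use a standard code with disjoint recovery sets, of the kind studied in \cite{FVY}. Take a prime $q\ge\max\{\sqrt K,M\}$, identify the users with distinct points of $\mathbb F_q^2$, and fix $M-1$ directions. Send each user's symbol vector $\mathbf u_k$ in its own slot. For each line in the chosen directions, send the sum of the vectors of its users in one more slot. User $k$ hears its own slot in mode $M$. It uses mode $m<M$ for the slot of its line in direction $m$ and for the slots of the other users on that line. These sets of slots are disjoint, and subtraction gives $\mathbf h^{[k]}(m)\mathbf u_k$ for every $m$. This achieves $MK/T$ DoF with $T=K+(M-1)q$. For fixed $M$ and the least such $q$, the gap to the optimum is $O(K^{-1/2})$.

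\section{Conclusion}

The optimal $\frac{MK}{M+K-1}$ DoF of blind interference alignment do not require a coherence time exponential in the number of users. Independent switching can be replaced by a matching condition, and this condition can be met within a supersymbol of quasi-polynomial length. For fixed $M\ge3$, the length $T$ of the shortest optimal alignment block scheme satisfies
\[
\Omega\Big(\frac{\log K\,\log\log K}{\log\log\log K}\Big)\le\log T\le(\log K)^{6+o(1)} ,
\]
so it is at most quasi-polynomial and is not polynomial.

Two questions are not settled here. The first is the true order of $\log T$ between these bounds. The second is whether schemes of a different form can be exactly optimal with polynomial coherence time. For arbitrary codes, Theorem \ref{thm:general} shows only that the degree of such a polynomial would be at least $(M-1)\log M$.

\begin{thebibliography}{99}

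\bibitem{Jafar} S. A. Jafar, ``Blind interference alignment,'' \emph{IEEE Journal of Selected Topics in Signal Processing}, vol.~6, no.~3, 2012.

\bibitem{WGJ} C. Wang, T. Gou and S. A. Jafar, ``Aiming perfectly in the dark - blind interference alignment through staggered antenna switching,'' arXiv:1002.2720, 2010.

\bibitem{YJK} M. Yang, S.-W. Jeon and D. K. Kim, ``Linear degrees of freedom of MIMO broadcast channels with reconfigurable antennas in the absence of CSIT,'' arXiv:1409.5532, 2014.

\bibitem{LJ} Y. Lu and S. A. Jafar, ``Blind interference alignment for MapReduce: Exploiting side-information with reconfigurable antennas,'' arXiv:2404.09141, 2024.

\bibitem{YSL} H. Yang, W. Shin and J. Lee, ``Hierarchical blind interference alignment over interference networks with finite coherence time,'' \emph{IEEE Transactions on Signal Processing}, vol.~64, 2016.

\bibitem{CJK} H. Cha, S.-W. Jeon and D. K. Kim, ``Blind interference alignment for the $K$-user MISO BC under limited symbol extension,'' \emph{IEEE Transactions on Signal Processing}, 2018, doi:10.1109/TSP.2018.2812744.

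\bibitem{NW} N. Nisan and A. Wigderson, ``Hardness vs randomness,'' \emph{Journal of Computer and System Sciences}, vol.~49, 1994.

\bibitem{FLN} E. Fischer, E. Lehman, I. Newman, S. Raskhodnikova, R. Rubinfeld and A. Samorodnitsky, ``Monotonicity testing over general poset domains,'' in \emph{Proc. ACM STOC}, 2002.

\bibitem{GKK} A. Goel, M. Kapralov and S. Khanna, ``On the communication and streaming complexity of maximum bipartite matching,'' in \emph{Proc. ACM-SIAM SODA}, 2012.

\bibitem{Yoneyama} K. Yoneyama, ``Theory of continuous set of points,'' \emph{T\^ohoku Mathematical Journal}, vol.~12, 1917.

\bibitem{FVY} A. Fazeli, A. Vardy and E. Yaakobi, ``PIR with low storage overhead: Coding instead of replication,'' arXiv:1505.06241, 2015.

\end{thebibliography}

\end{document}
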